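# Exact stationary states of spinor condensates in double wells and the breakdown of phase matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the stationary states of an $F=1$ spinor Bose–Einstein condensate in a deep symmetric double well. The two-mode problem is solved in closed form, with no assumption on the phases of the components. Besides the branches previously found numerically, it has further real branches and a family of complex states in which the components carry opposing currents through the barrier. We then prove that, for generic chemical potentials near the lowest doublet, the real states of the full Gross–Pitaevskii system are in one-to-one correspondence with those of our list. The customary phase-matching condition holds exactly below an atom number $N_*$ and fails above it. We identify $N_*$ in the deep-well limit as the doublet splitting divided by the spin-exchange energy per atom. Explicit stability spectra reveal qualitative differences between polar and ferromagnetic condensates.

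## 1 Introduction

Optically trapped Bose–Einstein condensates (BECs) retain their spin degree of freedom [1,2]. For spin $F=1$, collisions convert two $m_F=0$ atoms into a pair with $m_F=\pm1$. The Gross–Pitaevskii (GP) equations therefore depend on the relative phase $\Delta\theta=2\theta_0-\theta_1-\theta_{-1}$. Stationary states are usually sought with real profiles and $\Delta\theta=0$ or $\pi$, the phase-matching condition [3,4]. Complex states are known in uniform systems [5]. Without a trap, the real localized states at the integrable coupling have recently been classified [6].

A double well adds tunneling to this picture. For one component, the two-mode description [7] and its symmetry-breaking bifurcation have been rigorously justified [8]. Binary mixtures have been studied by the same reduction [9,10]. For spinor condensates, magnetization tunneling, Josephson oscillations and the ground state were analyzed in [11–13].

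The closest work is that of Wang, Kevrekidis, Whitaker, Alexander, Frantzeskakis and Schmelcher [14]. They imposed phase matching and solved the resulting six Galerkin equations numerically. They obtained one-component branches (S, AN, AS), two-component branches (D1–D6) and three-component branches (C1–C8), which they presented as all the states near the linear limit. They found similar diagrams for polar and ferromagnetic atoms. To our knowledge, neither a closed-form solution nor a proof of completeness has been given since.

Our aim is to supply both in the tunneling regime, and to decide when phase matching is valid. It fails above a sharp threshold, where states with circulating internal currents appear. These resemble the current loops in junctions with two-band superconductors [15]. All our results are analytical.

Section 2 introduces the model. Section 3 contains the classification, its transfer to the GP system and the stability analysis, and Section 4 concludes. Appendix A solves the three-component equations of [14] for arbitrary overlap integrals. Appendix B proves a nondegeneracy statement.

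## 2 The model and the analytical approach

The quasi-one-dimensional mean-field equations are

$$
\begin{aligned}
i\partial_t\psi_{\pm1}&=\mathcal L\psi_{\pm1}+[\nu_sn+\nu_a(n-2|\psi_{\mp1}|^2)]\psi_{\pm1}+\nu_a\psi_0^2\bar\psi_{\mp1},\\
i\partial_t\psi_0&=\mathcal L\psi_0+[\nu_sn+\nu_a(n-|\psi_0|^2)]\psi_0+2\nu_a\bar\psi_0\psi_1\psi_{-1},
\end{aligned}\tag{2.1}
$$

with $n=\sum|\psi_j|^2$ and $\mathcal L=-\frac12\partial_x^2+V$. We take $\nu_s>0$ and set $\delta=\nu_a/\nu_s$, $g=1+\delta$, $g'=1-\delta$. We assume $0<|\delta|<1$. This covers polar $^{23}$Na ($\delta=3.14\times10^{-2}$) and ferromagnetic $^{87}$Rb ($\delta=-4.66\times10^{-3}$).

Let $\phi_e,\phi_o$ be the real normalized even and odd states of the lowest doublet, with energies $\omega\mp\kappa$. Put $\phi_{L,R}=(\phi_e\pm\phi_o)/\sqrt2$ and $\Gamma=\int\phi_L^4$. By the deep-well limit we mean the following.

**(H)** The potential runs through a family of even continuous functions $V\ge0$ along which $\kappa\to0$ and $\int\phi_L^2\phi_R^2\to0$. The energy $\omega$ stays bounded, while $\Gamma$ and the spectral gap above the doublet stay bounded away from zero.

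An example is the potential of [14], $V=\frac12\Omega^2x^2+V_0\,{\rm sech}^2(x/w)$, with $V_0=w^{-2}$ and $w\to0$. Its eigenstates converge to those of two half-oscillators separated by a hard wall.

We seek finite-energy stationary states

$$\psi_j=\sqrt{\kappa/(\nu_s\Gamma)}\;u_j(x)\,e^{-i[\omega+\kappa\mu_j]t},\qquad \mu_j=\mu+jp,$$

with complex $u_j$. We use Cartesian components, $u_{\pm1}=(\mp u_x+iu_y)/\sqrt2$ and $u_0=u_z$, and the bilinear dot product on $\mathbb C^3$. The density, singlet amplitude and spin density are

$$S=\bar u\cdot u,\qquad \Theta=u\cdot u,\qquad F(u)=-i\bar u\times u .$$

They satisfy $iF(u)\times u=Su-\Theta\bar u$ and $|F|^2=S^2-|\Theta|^2$. With $D=(\mathcal L-\omega)/\kappa$ and $F_zu=i\mathbf e_z\times u$, the stationary equation is

$$Du+\Gamma^{-1}(gSu-\delta\Theta\bar u)=\mu u+pF_zu. \tag{2.2}$$

Its spin and phase symmetries are $u_j\mapsto e^{i(\theta+j\varphi)}u_j$ and, when $p=0$, all spin rotations. We call a state **phase matched** if such a symmetry makes every $u_j$ real. This is the ansatz of [14], since $\Delta\theta=\pi$ only changes the sign of $u_{-1}$.

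Substituting $u=a\phi_L+b\phi_R$ and dropping overlaps gives the spinor **dimer** [11–13]. In the rotating frame, with time unit $1/\kappa$, it reads

$$
\begin{aligned}
i\dot a&=-b+(g|a|^2-\mu)a-\delta A\bar a-pF_za,\\
i\dot b&=-a+(g|b|^2-\mu)b-\delta B\bar b-pF_zb,
\end{aligned}\tag{2.3}
$$

where $A=a\cdot a$ and $B=b\cdot b$. Its equilibria solve (2.2) on two points, with $\Gamma=1$ and $D(a,b)=-(b,a)$.

Following the standard method of reduction by invariants, we also introduce

$$C=a\cdot b,\quad G=\bar a\cdot b,\quad \alpha=|a|^2-\mu,\quad \beta=|b|^2-\mu,\quad d=\alpha-\beta,\quad N=|a|^2+|b|^2 .$$

Scalar products of (2.3) with $a,b,\bar a,\bar b$ give a closed system that does not contain $p$:

$$
\begin{gathered}
\dot N=0,\qquad \dot d=-4\,{\rm Im}\,G,\qquad i\dot G=-(1+gG)d+\delta(\bar AC-B\bar C),\\
i\dot A=2(\alpha A-C),\qquad i\dot B=2(\beta B-C),\\
i\dot C=(gN-2\mu)C-(1+\delta G)A-(1+\delta\bar G)B .
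\end{gathered}\tag{2.4}
$$

Given a stationary state, set $U=gS/\Gamma-\mu$, $\Delta=\delta\Theta/\Gamma$ and

$$\mathcal K=\begin{pmatrix}D+U&-\Delta\\ \bar\Delta&-D-U\end{pmatrix}.$$

By (2.2), the vectors $v_k=(u_k,\bar u_k)$ obey

$$\mathcal Kv_z=0,\qquad \mathcal Kv_x=-ipv_y,\qquad \mathcal Kv_y=ipv_x. \tag{2.5}$$

Real $u_j$ correspond to $u=(X,iY,Z)$ with $X,Y,Z$ real. Then (2.2) becomes

$$H_1Z=0,\qquad H_1X=pY,\qquad H_2Y=pX, \tag{2.6}$$

where $H_{1,2}=D+U\mp\Delta$ and $\Theta=S-2Y^2$.

**Lemma 1.** *Suppose that $\Theta$ is real and that $\mathcal K$ has at most four independent eigenvectors with eigenvalues in $\{0,\pm p\}$, as is automatic for the dimer. Then the state is phase matched. If $p=0$, it can be rotated to a state with $u_0=0$.*

*Proof.* A real scalar operator $D+W$ has simple eigenvalues. Its eigenfunctions vanish only at isolated points, and nowhere in the case of the dimer. If $u_0=0$, each of $u_{\pm1}$ is zero or such an eigenfunction, so it has constant phase.

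Otherwise write $u=R+iI$, so that $R\cdot I=0$. If $p=0$, then $R=X\mathbf n_1$ and $I=Y\mathbf n_2$ with $H_1X=H_2Y=0$ and constant vectors $\mathbf n_1\perp\mathbf n_2$. A rotation gives $u=(X,iY,0)$.

If $p\ne0$, both $(R_x,I_y)$ and $(R_y,-I_x)$ solve the last two equations of (2.6). Each nonzero solution $(X,Y)$ gives eigenvectors $(X\pm Y,X\mp Y)$ of $\mathcal K$ with eigenvalues $\pm p$. Since $v_z$ is already a null vector, the two pairs are linearly dependent. A rotation about $\mathbf e_z$ therefore makes $R_y=I_x=0$.

Now $R_zI_z=0$ and $H_1R_z=H_2I_z=0$, so one of $R_z,I_z$ vanishes identically. If $I_z=0$, the state is real. If $R_z=0$, it becomes real after multiplication by $-i$ and a rotation by $\pi/2$. ∎

## 3 Analytical Results

Put $\lambda=|\delta|\mu$ and define

$$\mathcal R=\{(\mu,p):4<p^2<\chi(\lambda)\},\qquad \chi(\lambda)=\begin{cases}4\lambda,&\lambda\le2,\\ \lambda^2+4,&\lambda\ge2,\end{cases}$$

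$$N_*=\frac{2\kappa}{|\nu_a|\Gamma}.$$

Here atom numbers are measured by $\int n\,dx$.

**Theorem 1 (the dimer).** *Up to symmetry, the nonzero stationary states of (2.3) are exactly:*

- *the one- and two-component states of Section 3.1;*
- *the real three-component families T1–T3 of Section 3.2;*
- *the solutions of (3.8) with $A\bar B\notin\mathbb R$.*

*Only the last are not phase matched. They exist if and only if $(\mu,p)\in\mathcal R$.*

**Theorem 2 (the GP system).** *Assume (H), and let $(\mu,p)$ range over a bounded set.*

*(a) Every solution of (2.2) has the form $u=a\phi_L+b\phi_R+O(\kappa)$ with $(a,b)$ bounded. As $\kappa\to0$, every limit point of $(a,b,\mu,p)$ is a stationary state of the dimer.*

*(b) Fix $(\mu,p)$ outside a closed set $\Sigma$ consisting of finitely many algebraic arcs and points. For small $\kappa$, the real solutions of (2.2) are in one-to-one correspondence with the real states of Theorem 1. They converge to those states and share their symmetries.*

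*(c) For fixed $(\mu,p)\notin\overline{\mathcal R}$ and small $\kappa$, every solution is phase matched. For each $\varepsilon>0$ and small $\kappa$, so is every solution with at most $(1-\varepsilon)N_*$ atoms.*

*(d) If $4<p^2<4\lambda$ and $\kappa$ is small, there is a solution with $u_j(-x)=\overline{u_j(x)}$ that is not phase matched. Its component currents satisfy $J_1=J_{-1}=-J_0/2\not\equiv0$. For each $\varepsilon>0$ and small $\kappa$, there are such solutions with exactly $(1+\varepsilon)N_*$ atoms.*

Thus, outside $\Sigma\cup\overline{\mathcal R}$, our list accounts for every stationary state of the GP system, and the threshold $N_*$ is asymptotically sharp. Sections 3.1–3.3 prove Theorem 1, and Section 3.4 proves Theorem 2.

### 3.1 One- and two-component states

These states belong to the scalar and binary problems [7,9,10]. We derive them to make the list complete. A real state with $u_0\neq0$ has either no other component or both others, by (2.1).

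For each occupied component, both $a_j$ and $b_j$ are nonzero. Put

$$q_j=a_jb_j,\qquad d_j=a_j^2-b_j^2,\qquad N_j=(d_j^2+4q_j^2)^{1/2}.$$

We divide the two stationary equations by $a_j$ and $b_j$, then add and subtract them.

For a single component, with $g_0=1$ and $g_{\pm1}=g$, this gives $2\mu_j=(g_j-1/q_j)N_j$ and $(g_j+1/q_j)d_j=0$. The solutions are

$$b_j=\pm a_j,\quad g_ja_j^2=\mu_j\pm1\quad\text{(S, AN)};\qquad q_j=-1/g_j,\quad N_j=\mu_j/g_j,\quad \mu_j>2\quad\text{(AS)}.$$

For two components ($u_0=0$), it gives

$$2\mu_{\pm1}=(g-1/q_{\pm1})N_{\pm1}+g'N_{\mp1},\qquad (g+1/q_{\pm1})d_{\pm1}+g'd_{\mp1}=0. \tag{3.1}$$

Either both imbalances vanish or neither does. In the first case $b_j=s_ja_j$ with $s_j=\pm1$, and

$$a_{\pm1}^2=\frac{g(\mu_{\pm1}+s_{\pm1})-g'(\mu_{\mp1}+s_{\mp1})}{4\delta}>0 . \tag{3.2}$$

These are D2, D4, D5 and D6. In the second case

$$d_{-1}=td_1,\qquad q_1=-\frac1{g+g't},\qquad q_{-1}=-\frac1{g+g'/t}. \tag{3.3}$$

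Here $d_1\neq0$ and $t\notin\{0,-g/g',-g'/g\}$ are free, and (3.1) supplies $\mu_{\pm1}$.

The two ranges of $t$ with $q_1q_{-1}<0$ give D1 and D3. The other two ranges are not listed in [14]. For $t>0$, both components are self-trapped in the same well. For $t$ between $-g/g'$ and $-g'/g$, they occupy opposite wells. This last branch bifurcates from D6 if $\delta>0$ and from D5 if $\delta<0$.

### 3.2 Three-component states

By Lemma 1 we may take $p\neq0$. In (2.6) we then have $Z\ne0$ and $Y\ne0$, since $Y=0$ forces $X=0$. Subscripts $L,R$ denote the two wells.

Let $r=Z_R/Z_L$ and $c=r+1/r$. The equation $H_1Z=0$ says that the diagonal of $H_1$ is $(r,1/r)$. The equation $H_1X=pY$ is then equivalent to $Y_R=-Y_L/r$ together with $rX_L-X_R=pY_L$. Up to signs, we can write

$$Y=\sqrt{\sigma r}\,(1,-1/r),\qquad Z=\sqrt{\zeta/r}\,(1,r),\qquad \sigma r>0,\quad \zeta r>0 . \tag{3.4}$$

The diagonal of $H_1$ is $S+2\delta Y^2-\mu$, so

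$$S_{L,R}=\mu+(1-2\delta\sigma)r^{\pm1}. \tag{3.5}$$

The diagonal of $H_2$ is $S+2\delta(S-Y^2)-\mu$. It therefore equals

$$h_{L,R}=2\delta\mu+kr^{\pm1},\qquad k=1+2\delta-4\delta g\sigma .$$

Now $H_2Y=pX$ determines

$$pX_L=(h_L+1/r)Y_L,\qquad pX_R=(h_R+r)Y_R .$$

The condition $rX_L-X_R=pY_L$ becomes

$$p^2=2+rh_L+h_R/r=2+2\delta\mu c+k(c^2-2). \tag{3.6}$$

It remains to impose $S=X^2+Y^2+Z^2$. By (3.6),

$$X_{L,R}^2+Z_{L,R}^2=\sigma h_{L,R}+\tau r^{\mp1},\qquad \tau=\zeta+\sigma(1-h_Lh_R)/p^2 .$$

Comparison with (3.5) gives the two equations

$$\tau=(1-2\delta\sigma)\,[\mu r^{\pm1}+(1-2g\sigma)r^{\pm2}].$$

One of them fixes $\zeta$. Their difference factorizes:

$$(r-1/r)\,[\mu+(1-2g\sigma)c]\,(1-2\delta\sigma)=0. \tag{3.7}$$

Every step is reversible. Hence there are exactly three families, each subject to $p^2>0$ and the inequalities in (3.4).

**T1.** Here $r=s=\pm1$. With $\rho=Y_L^2$,

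$$\mu=A+2g\rho-s,\qquad p^2=4(1+s\delta A),\qquad X=\tfrac12spY,\qquad Z_L^2=A(1-s\delta\rho).$$

The component $u_0$ has parity $s$, and $u_{\pm1}$ have the opposite parity. The four sign choices of $(s,p)$ give C2, C4, C6 and C8.

**T2.** Here $|c|>2$ and $c$ solves the cubic

$$c^3-p^2c+4\delta\mu=0 .$$

With $m=\mu/c$,

$$\sigma=\frac{1+m}{2g},\qquad \zeta=m\Big[1-\frac{4\delta\sigma(1+\delta m)}{p^2}\Big].$$

This family contains the asymmetric branches C1, C3, C5 and C7.

**T3.** Here $|c|>2$ and

$$\sigma=\frac1{2\delta},\qquad p^2=4+2\delta\mu c-c^2,\qquad \zeta=\frac{\mu(2\delta\mu-c)}{p^2}.$$

This family does not appear in [14]. By (3.5) the two wells hold equal numbers of atoms, although the individual components are asymmetric.

### 3.3 Current-carrying states

By Lemma 1, a dimer state fails to be phase matched exactly when $A\bar B\notin\mathbb R$. At an equilibrium, (2.4) gives $C=\alpha A=\beta B$ and ${\rm Im}\,G=0$. For such a state this forces $\alpha=\beta=C=0$. The last equation of (2.4) then gives $G=-1/\delta$.

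Conversely, suppose that these relations hold, and put $M=F(a)+F(b)$. Then

$$i\delta F(b)\times a=\delta(\bar Gb-C\bar b)=-b .$$

The right-hand sides of (2.3) thus reduce to $i(\delta M-p\mathbf e_z)\times a$ and $i(\delta M-p\mathbf e_z)\times b$. The vectors $a,b$ cannot both be multiples of one real vector, since $C=0$. Stationarity is therefore equivalent to the last equation in

$$|a|^2=|b|^2=\mu,\qquad a\cdot b=0,\qquad \bar a\cdot b=-1/\delta,\qquad \delta M=p\mathbf e_z. \tag{3.8}$$

Let $\mathcal J$ be the solution set of (3.8). The Cauchy–Schwarz inequality gives $\lambda\geq1$ on $\mathcal J$, that is, $N\ge2/|\delta|$.

**Parametrization.** The Gram matrix of $a,\bar a,b,\bar b$ determines $(a,b)$ up to $O(3)$. A prescribed Gram matrix is realized exactly when it is positive semidefinite and singular. Put

$$\mathsf A=|\delta|\begin{pmatrix}\mu&\bar A\\A&\mu\end{pmatrix},\qquad f_a^2=\det\mathsf A=\delta^2|F(a)|^2,$$

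and define $\mathsf B,f_b$ likewise. After multiplication by $|\delta|$, the Gram matrix has diagonal blocks $\mathsf A,\mathsf B$ and off-diagonal blocks $\pm I$. By the Schur complement, it is realized exactly when $\mathsf A>0$ and the smaller eigenvalue of $\mathsf{AB}$ is $1$.

Let $\Pi=f_a^2f_b^2-1\ge0$, so that ${\rm tr}\,\mathsf{AB}=2+\Pi$. We also have $F(a)\cdot F(b)=|G|^2-|C|^2=\delta^{-2}$. It follows that

$$
\begin{gathered}
f_a^2+f_b^2=p^2-2,\qquad \delta^2\,{\rm Re}\,A\bar B=1+\Pi/2-\lambda^2,\\
\delta^4({\rm Im}\,A\bar B)^2=W(\Pi):=\lambda^2(\Pi+4-p^2)-\Pi^2/4 .
\end{gathered}\tag{3.9}
$$

In particular $p^2\ge4$ and $0\le\Pi\le\Pi_m=p^2(p^2-4)/4$. The concave function $W$ has its vertex at $2\lambda^2$, and

$$W(2\lambda^2)=\lambda^2(\lambda^2+4-p^2),\qquad W(\Pi_m)=(p^2-4)^2(16\lambda^2-p^4)/64 .$$

The conditions $2\lambda^2<\Pi_m$ and $W(2\lambda^2)\ge0$ together force $\lambda>2$. Conversely, $\lambda>2$ and $p^2\ge4\lambda$ imply $2\lambda^2<\Pi_m$. Hence $W$ is positive somewhere on $[0,\Pi_m]$ exactly when $(\mu,p)\in\mathcal R$. Similarly, $\mathcal J$ is empty outside $\overline{\mathcal R}$.

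For $(\mu,p)\in\mathcal R$, every $\Pi\in[0,\Pi_m]$ with $W(\Pi)>0$ is realized. Indeed, $(\lambda^2-f_a^2)(\lambda^2-f_b^2)\ge W>0$ and $f_a^2+f_b^2<2\lambda^2$, so both factors are positive. Equations (3.9) then define admissible $A$ and $B$, and a rotation aligns $M$. This completes the proof of Theorem 1. ∎

**The symmetric member.** For $4<p^2<4\lambda$, take $\Pi=\Pi_m$. After a change of global phase,

$$B=\bar A,\qquad 4\delta A=p^2-4\pm i\sqrt{16\lambda^2-p^4}. \tag{3.10}$$

The symmetry $\mathcal P:(a_j,b_j)\mapsto(\bar b_j,\bar a_j)$ preserves the Gram matrix of this state and its total spin. It therefore acts on the state as some $O=e^{i(\theta+j\varphi)}$. Since $\mathcal P$ conjugates these transformations to their inverses, applying a square root of $O$ produces a state fixed by $\mathcal P$.

Taking norms in $b=-i\delta F(b)\times a$, and using $F(a)\cdot a=0$, gives $p^2|a_0|^2=\mu(f_b^2-1)$. The equation $b_0=\delta\mu a_0-\delta A\bar a_0$ then fixes the phase difference across the barrier:

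$$|a_0|^2=|b_0|^2=\frac\mu2\Big(1-\frac4{p^2}\Big),\qquad \cos\arg(b_0/a_0)=\frac{p^2}{4\delta\mu}.$$

So $m_F=0$ atoms flow steadily through the barrier. They are converted into pairs in one well, and the pairs flow back.

**Lemma 2.** *The state (3.10) is a nondegenerate equilibrium within the six-dimensional fixed space of $\mathcal P$.*

*Proof.* Up to a constant, the Hamiltonian of (2.3) is

$$\tfrac12(\alpha^2+\beta^2)-\delta|G+1/\delta|^2+\delta|C|^2+\tfrac\delta2|M-p\mathbf e_z/\delta|^2. \tag{3.11}$$

This is a signed sum of squares of nine real functions that vanish on $\mathcal J$. A linear relation among their differentials has the form

$$k_1a+k_3b+k_4\bar b+i\mathbf v\times a=0,\qquad k_2b+\bar k_3a+k_4\bar a+i\mathbf v\times b=0,$$

with $k_1,k_2,\mathbf v$ real.

Dot the first equation with $a$ and the second with $b$. This gives $k_1A=k_2B=-k_4G$, so $k_1=k_2=k_4=0$. Dotting the first with $\bar a$ shows that $k_3$ is real. Dotting the first with $b$, the second with $a$, and adding gives $k_3(A+B)=0$. Hence $k_3=0$, and then $\mathbf v=0$. The nine differentials are thus independent.

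The functions $\alpha-\beta$, ${\rm Im}\,C$ and $M_y$ vanish on the fixed space. The other six are $\mathcal P$-invariant, so their gradients lie in that space and they form local coordinates on it. In these coordinates, (3.11) is a nondegenerate quadratic form. ∎

### 3.4 The full system

We now prove Theorem 2. Implied constants are uniform in $\kappa$. Let $P$ be the projection onto the doublet and $Q=1-P$. The norm $\|f\|_*^2=\langle f,(\mathcal L+1)f\rangle$ controls the $L^2$, $L^4$ and $L^\infty$ norms. By (H),

$$\langle Qf,DQf\rangle\gtrsim\kappa^{-1}\|Qf\|_*^2,\qquad \|D^{-1}Qf\|_*\lesssim\kappa\|f\|_2 .$$

**Parts (a) and (b).** Write $u=a\phi_L+b\phi_R+\eta$ with $\eta=Qu$. Pair (2.2) with $u$ and use $gS^2-\delta|\Theta|^2\ge\min(1,g)S^2$. For small $\kappa$ this gives

$$\kappa^{-1}\|\eta\|_*^2+\|u\|_4^4\lesssim N .$$

On the other hand, $\|u\|_4\ge\|Pu\|_4-\|\eta\|_4\gtrsim\sqrt N$. Thus $N$ is bounded and $\eta$ is small.

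We apply the Lyapunov–Schmidt method, as in [8]. The $Q$-equation is

$$\eta=D^{-1}Q\big[(\mu+pF_z)\eta-\Gamma^{-1}(gSu-\delta\Theta\bar u)\big].$$

Its right-hand side is a contraction on the unit ball. The unique solution $\eta(a,b,\mu,p)$ respects all symmetries, and it is $O(\kappa)$ together with its first derivatives. All mixed quartic integrals of $\phi_L,\phi_R$ tend to zero by (H) and Cauchy–Schwarz. The $P$-equation therefore converges to the stationary dimer equation in $C^1$ on bounded sets. This proves (a).

Appendix B shows that, off $\Sigma$, every real dimer state is nondegenerate in the real class. The implicit function theorem continues each one uniquely, and (a) excludes any others. This proves (b).

**Part (d).** Lemma 2 and the implicit function theorem, applied in the fixed space of $\mathcal P$, continue the state (3.10). The conditions $A\bar B\notin\mathbb R$ and ${\rm Im}\,\bar a_0b_0\ne0$ persist. The state is therefore not phase matched, and $u_0$ does not have constant phase modulo $\pi$. The zeros of $u_0$ are simple, by uniqueness for its linear differential equation, so $J_0={\rm Im}\,\bar u_0u_0'\not\equiv0$.

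The conservation laws for number and magnetization give $J_1+J_0+J_{-1}=0$ and $J_1=J_{-1}$. Finally, $\|u\|_2^2=2\mu+o(1)$ depends continuously on $\mu$. The atom number equals $\kappa\|u\|_2^2/(\nu_s\Gamma)=(\lambda+o(1))N_*$, and every $\lambda>1$ is allowed for suitable $p$. This proves (d).

**Part (c).** Convergence to the dimer only shows that a state is nearly real. To prove that it is exactly real, we need errors proportional to its imaginary part. Define

$$\mathcal I=\|{\rm Im}\,\Theta\|_\infty,\qquad \mathcal E=|{\rm Im}\,A|+|{\rm Im}\,B|+|{\rm Im}\,C|+|{\rm Im}\,G| .$$

The operator $\mathcal K$ is a uniformly bounded perturbation of ${\rm diag}(D,-D)$. Consider the circle about $0$ whose radius is half the spectral gap divided by $\kappa$. On it, the resolvent of any such perturbation is $O(\kappa)$ as a map from $L^2$ to the norm $\|\cdot\|_*$, by a Neumann series. The resolvent identity then shows that changing the perturbation by $\mathsf E$ changes the Riesz projection by $O(\kappa\|\mathsf E\|)$.

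The Riesz projection $\mathsf P$ of $\mathcal K$ is therefore $P+O(\kappa)$ and has rank four, so Lemma 1 applies. It also lies within $O(\kappa\mathcal I)$ of the real projection obtained by replacing $\Delta$ with ${\rm Re}\,\Delta$.

By (2.5), all three vectors $v_k$ lie in the range of $\mathsf P$, so $v_k=\mathsf P(P\mathsf PP)^{-1}Pv_k$. This map is the same for each $k$. Hence

$$u=(\phi_L+r_1)a+(\phi_R+r_2)b+r_3\bar a+r_4\bar b, \tag{3.12}$$

with *scalar* functions satisfying $\|r_l\|_*\lesssim\kappa$ and $\|{\rm Im}\,r_l\|_*\lesssim\kappa\mathcal I$. Squaring gives, uniformly in $x$,

$${\rm Im}\,\Theta=\phi_L^2\,{\rm Im}\,A+2\phi_L\phi_R\,{\rm Im}\,C+\phi_R^2\,{\rm Im}\,B+O(\kappa\mathcal E+\kappa\mathcal I). \tag{3.13}$$

In particular, $\mathcal I\lesssim\mathcal E$.

Insert (3.12) for $u$ and $\bar u$ in (2.2), and project onto $\phi_L$ and $\phi_R$. The result is the stationary form of (2.3), with a remainder

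$$\epsilon_1a+\epsilon_2b+\epsilon_3\bar a+\epsilon_4\bar b$$

in each equation. The scalars $\epsilon_l$ are $o(1)$. Because $S$ is real, (3.13) and the bounds on $r_l$ give ${\rm Im}\,\epsilon_l=o(1)\mathcal E$.

We now repeat the scalar products that led to (2.4) and take imaginary parts. Each of the following is $o(1)\mathcal E$:

$${\rm Im}\,G,\qquad {\rm Im}(C-\alpha A),\qquad {\rm Im}(C-\beta B),$$
$${\rm Im}\big[(gN-2\mu)C-(1+\delta G)A-(1+\delta\bar G)B\big].$$

Take a sequence of states that are not phase matched, with $\kappa\to0$. By Lemma 1, $\mathcal E\ne0$ for every choice of global phase. Choose the phase so that ${\rm Im}\,A=0$. The first two estimates give $\mathcal E=(1+o(1))|{\rm Im}\,B|$. The last two then give $\beta\to0$ and $1+\delta G\to0$. Choosing ${\rm Im}\,B=0$ instead gives $\alpha\to0$.

Every limit point is thus a dimer state with $\alpha=\beta=0$, $C=\alpha A=0$ and $G=-1/\delta$. It belongs to $\mathcal J$. This requires $(\mu,p)\in\overline{\mathcal R}$ and $N\ge2/|\delta|$, which proves (c). ∎

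For the sodium parameters of [14], the formula for $N_*$ formally gives about $8.6$. This is well above the norms of about $3$ quoted there. The threshold falls in proportion to $\kappa/\Gamma$ as the barrier is raised.

### 3.5 Dynamics

We consider perturbations proportional to $e^{\Lambda t}$, with time measured in units of $1/\kappa$.

**Theorem 3.** *For the following dimer states, the eigenvalues other than $0$ and $\pm ip$ are given by the stated equations.*

*(a) On T1, where $\alpha=s-2\delta\rho$ and $G=s(A-p^2\rho/2)$,*

$$\Lambda^2=-16(s-\delta\rho)(s-\delta\rho+\delta A)\quad\text{or}\quad(\Lambda^2+4+4gG)(\Lambda^2+4\alpha^2)=-16\delta\alpha^2A^2 .$$

*A complex quartet occurs exactly when $(1+gG-\alpha^2)^2<4\delta\alpha^2A^2$. This happens for every $\delta>0$ and for no $\delta<0$.*

*(b) For the current-carrying state (3.10),*

$$(\Lambda^2+2p^2-4)(\Lambda^2-4/\delta)=(16\lambda^2-p^4)/\delta .$$

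*The state is always unstable if $\delta>0$. If $\delta<0$, it is spectrally stable exactly when*

$$[2+\delta(p^2-2)]^2\ge|\delta|(16\lambda^2-p^4),$$

*and in particular whenever $4|\delta|\lambda^2\le1$.*

*(c) Along GP states converging to these states, each dimer eigenvalue is a limit of GP eigenvalues. All GP eigenvalues off the imaginary axis approach the dimer spectrum. In case (a), if the dimer has eight simple nonzero imaginary eigenvalues, the GP state has no unstable eigenvalue for small $\kappa$.*

*Proof.* By (2.5), the real Gram matrix $\mathsf X$ of these states has rank three. The differential of $(a,b)\mapsto\mathsf X$ has as its kernel the infinitesimal spin rotations, which carry the eigenvalues $0,\pm ip$. Its image is the tangent space of $\det\mathsf X=0$. System (2.4) has the form $\dot{\mathsf X}=\mathsf K\mathsf X+\mathsf X\mathsf K^T$ with $\mathsf K$ traceless, so it conserves $\det\mathsf X$. The remaining nonzero eigenvalues are therefore those of the linearization of (2.4). We mark perturbations with hats and may set $\hat N=0$.

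(a) Here $A=B$, $C=\alpha A$ and $2(1+\delta G)=(gN-2\mu)\alpha$. In the sector odd under exchange of the wells, put $w={\rm Re}(\hat A-\hat B)$. Then

$$\ddot{\hat d}=-4(1+gG)\hat d+4\delta\alpha Aw,\qquad \ddot w=-4\alpha A\hat d-4\alpha^2w .$$

In the even sector, put $v=\hat C-\alpha(\hat A+\hat B)/2$ and $\xi={\rm Re}\,\hat G$. Then

$$i\dot v=[4(s-\delta\rho)+2\delta A]v-2\delta A\xi,\qquad \dot\xi=2\delta A\,{\rm Im}\,v .$$

The variable $\hat A+\hat B$ is driven by $v$ and contributes only zero eigenvalues. These systems give the two equations and the discriminant condition.

For $\delta>0$, fix $s=1$ and $A>0$. As $\rho$ goes from $0$ to $1/(2\delta)$, the quantity $1+gG-\alpha^2$ goes from $gA$ to $-1/\delta$. It vanishes at a point where $\alpha\ne0$, and a quartet occurs near that point.

(b) Write $A=A_r+iA_i$ and $\hat G=\xi+i\gamma$. The linearization is

$$
\begin{gathered}
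\dot{\hat d}=-4\gamma,\qquad \dot\xi=2\delta A_r\,{\rm Im}\,\hat C,\qquad \dot\gamma=-\hat d/\delta-2\delta A_i\,{\rm Im}\,\hat C,\\
i\dot{\hat C}=2\delta(\mu\hat C-A_r\xi+A_i\gamma).
\end{gathered}
$$

The variables $\hat A,\hat B$ again contribute only zero eigenvalues. The second time derivative of $(\hat d,{\rm Im}\,\hat C)$ is given by the matrix

$$\begin{pmatrix}4/\delta&8\delta A_i\\2A_i&4-2p^2\end{pmatrix}.$$

With (3.10), this yields the stated equation. For $\delta>0$ it has a root $\Lambda^2>4/\delta$. For $\delta<0$, any real root lies between $4/\delta$ and $4-2p^2$ and is negative. Stability then amounts to a nonnegative discriminant. The sufficient condition follows from $[2+\delta(p^2-2)]^2+|\delta|p^4>4$.

(c) The GP linearization is $-i(D+\mathsf H)$, where $\mathsf H$ is real-linear, symmetric and uniformly bounded. For bounded $\Lambda$, the $Q$-block of the eigenvalue problem has inverse $O(\kappa)$. Its Schur complement converges to the dimer problem, so the eigenvalues converge with multiplicity by Hurwitz's theorem.

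An eigenvector $f$ with ${\rm Re}\,\Lambda\neq0$ satisfies $\langle f,(D+\mathsf H)f\rangle=0$. Hence $\|Qf\|^2\lesssim\kappa\|f\|^2$, and the $P$-equation then bounds $\Lambda$.

Simple imaginary eigenvalues stay imaginary, by the symmetry $\Lambda\mapsto-\bar\Lambda$. The generalized kernel is symplectic and contains the independent, symplectically orthogonal vectors $iu$ and $iF_zu$. It therefore has dimension at least four, which accounts for all the eigenvalues near zero. ∎

Part (a) accounts for the oscillatory instability of C2 seen in [14] for sodium, and shows that it is absent for rubidium in the dimer. Part (b) reverses the roles of the two atoms in a second way: the current-carrying state always decays for sodium. For rubidium it is spectrally stable in the dimer for $1<\lambda\le7.3$, that is, up to $7.3N_*$ atoms.

## 4 Conclusions

We have obtained all stationary states of the $F=1$ dimer in closed form. For deep wells and generic chemical potentials, the real ones correspond exactly to the real states of the GP system. This proves and completes the bifurcation diagram of [14] in the tunneling regime. Phase matching is exact below $N_*$ and fails above it. The stability of the three-component states distinguishes polar from ferromagnetic condensates.

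Several questions remain open. The dimer family $\mathcal J$ is continuous, and we have proved persistence of its complex members only for (3.10). The exact number of current-carrying GP states depends on higher-order terms that we have not computed. The same is true of possible growth rates of size $o(\kappa)$ in the ferromagnetic case. We have not determined the stability of the asymmetric families, and our proofs give no explicit bound on how small $\kappa$ must be.

## Appendix A. Unequal Overlap Integrals

The method of Section 3.2 also solves the real three-component Galerkin equations of [14] without the dimer approximation. We use their units, with $\nu_s=1$. Now $X,Y,Z\in\mathbb R^2$ are coefficients in the basis $\phi_e,\phi_o$, and $p=\mu_1-\mu_0\ne0$.

Let $E={\rm diag}(\omega-\kappa-\mu_0,\ \omega+\kappa-\mu_0)$. For a symmetric matrix $T$, define

$$(\mathcal GT)_{kl}=\sum_{m,n}T_{mn}\int\phi_k\phi_l\phi_m\phi_n\,dx .$$

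Put $T_1=XX^T+ZZ^T$ and $T_2=YY^T$. The equations are (2.6), with

$$H_1=E+\mathcal G[T_1+(1+2\delta)T_2],\qquad H_2=E+\mathcal G[(1+2\delta)T_1+T_2].$$

The matrix $H_1$ has rank one, with kernel spanned by $Z$ and range spanned by $Y$. Consequently,

$$YY^T=\sigma H_1,\qquad ZZ^T=\zeta\,{\rm adj}H_1,\qquad X=H_2Y/p,\qquad p^2={\rm tr}\,H_1H_2. \tag{A.1}$$

The Cayley–Hamilton theorem gives $T_1=\sigma H_2+\tau\,{\rm adj}H_1$, where $\tau=\zeta-\sigma\det H_2/p^2$. Eliminating $T_1$ and $T_2$, we find

$$H_2=(1+2\delta-4\delta g\sigma\mathcal G)H_1-2\delta E,$$
$$\tau\,\mathcal G\,{\rm adj}H_1=(1-2\delta\sigma\mathcal G)\,[(1-2g\sigma\mathcal G)H_1-E]. \tag{A.2}$$

Equation (A.2) is linear in $H_1$. With $\Gamma_{eo}=\int\phi_e^2\phi_o^2$, its off-diagonal entry is

$$(H_1)_{eo}\,\big[2\Gamma_{eo}\tau+(1-4\delta\Gamma_{eo}\sigma)(1-4g\Gamma_{eo}\sigma)\big]=0 .$$

If $(H_1)_{eo}\neq0$, this fixes $\tau$. The diagonal of $H_1$ then solves a $2\times2$ linear system depending on $(\sigma,\mu_0)$, and $\det H_1=0$ gives $(H_1)_{eo}$.

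If $(H_1)_{eo}=0$, then $H_1$ has a single nonzero entry $h$. Equation (A.2) is then a $2\times2$ linear system for $(h,\tau h)$.

Conversely, a solution of (A.2) with $\det H_1=0$ gives a three-component state through (A.1), provided that $p^2>0$ and the two matrices on the right are nonzero and positive semidefinite.

## Appendix B. Generic Nondegeneracy

Let $\Sigma$ consist of the line $p=0$ and all $(\mu,p)$ at which the six real dimer equations have a solution with singular Jacobian. This set is semialgebraic. It is closed, because solutions are bounded when $(\mu,p)$ is bounded. It therefore suffices to show that it has measure zero.

The eliminations in Sections 3.1 and 3.2 consist of coordinate changes, divisions by nonzero quantities and substitutions. They preserve the corank of the Jacobian.

Suppose that the equations have independent differentials with respect to the amplitudes and $(\mu,p)$ together. The solutions then form a smooth surface. The singular solutions are the critical points of its projection onto the $(\mu,p)$ plane, so their image is null by Sard's theorem. Exceptional curves of solutions also have null image.

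*Three components.* The equations are (3.6) and (3.7). Only the first contains $p$, and its $p$-derivative is nonzero. The differential of (3.7) is nonzero unless two of its factors vanish, which happens only on curves.

*Two components.* The Jacobian splits into an occupied block and the block $H_1$ for $u_0$. The first pair of equations in (3.1) determines $\mu_{\pm1}$. The second pair has independent differentials unless

$$d_{\pm1}=0\quad\text{and}\quad(g+1/q_1)(g+1/q_{-1})=g'^2,$$

which defines curves.

If $\det H_1=0$, the calculation of Section 3.2 applies with $\zeta=0$. On each irreducible surface defined by (3.7), $p^2\zeta$ is a rational function. It is not identically zero, as the formulas for T1–T3 show. Its zeros again form curves.

*One component, or none.* The occupied block is singular only at the bifurcation point $\mu_j=2$, by the scalar equations of Section 3.1. For fixed $\mu_j$ there are finitely many states. The determinant of the empty blocks is a polynomial in $p$ with nonzero leading coefficient. Fubini's theorem completes the proof. ∎
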